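\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cbar{\overline{\mathbb C}}
\def\sm{\setminus}
\def\Sie{Sierpi\'{n}ski}
\def\G{\Gamma}
\def\g{\gamma}
\def\de{\delta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Emb}{Emb}

\title{Tuning of \Sie\ rational maps and core entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F10, 37F25}
\keywords{rational map, \Sie\ carpet, tuning, core entropy, Thurston obstruction}

\begin{document}

\begin{abstract}
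We prove that a post-critically finite polynomial can be tuned into every hyperbolic post-critically finite rational map with a \Sie\ carpet Julia set if and only if its core entropy is zero. In particular, the primitive tuning theorem for polynomials does not extend to rational maps. The proof compares the entropy of an invariant tree in a hole of the carpet with the expansion of the map outside the holes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a rational map of $\cbar$ of degree at least two, with Julia set $J_f$ and post-critical set $P_f$. We call $f$ {\bf PCF} if $P_f$ is finite. A PCF map is {\bf hyperbolic} if every cycle in $P_f$ contains a critical point, and is a {\bf \Sie\ map} if $J_f$ is a \Sie\ carpet. A {\bf Thurston map} is a PCF branched covering of the sphere. It is {\bf realizable} if it is combinatorially equivalent to a rational map.

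Tuning replaces the dynamics in a periodic Fatou domain by that of a polynomial. Douady and Hubbard used it to explain the small copies of the Mandelbrot set \cite{DH2}. The basic problem is to decide when the result is again holomorphic. For polynomials of any degree, the following answer was conjectured by Inou and Kiwi \cite{IK} and proved by Shen and Wang.

\begin{theoremA}[\cite{SW}]
Let $f$ be a hyperbolic PCF polynomial whose bounded Fatou domains have pairwise disjoint closures. Then arbitrary polynomials of the appropriate degrees with connected Julia sets can be tuned into $f$.
\end{theoremA}

A hyperbolic PCF rational map whose Fatou domains are Jordan domains with pairwise disjoint closures is a \Sie\ map. These maps are the analogues of acylindrical hyperbolic $3$-manifolds \cite{Pil}, whose ends can be made to degenerate in an arbitrary way. Both Theorem A and this analogy suggest that every tuning of a \Sie\ map should be realizable. To the best of our knowledge, this question has remained open. We answer it negatively, and we determine the PCF polynomials for which the expectation is correct.

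\begin{definition}
A {\bf host} of degree $\de\ge2$ is a pair $(f,a)$, where $f$ is a hyperbolic PCF \Sie\ map and $a$ is a periodic critical point of local degree $\de$, such that no other critical point is attracted to the cycle of $a$.
\end{definition}

Let $p$ be the period of $a$, and let $D_i$ be the closure of the Fatou domain containing $f^i(a)$. A B\"ottcher coordinate identifies $f^p:D_0\to D_0$ with $z\mapsto z^\de$ on the closed unit disk. Let $g$ be a monic PCF polynomial of degree $\de$. After adding the circle at infinity to $\C$, we may regard $g$ as a self-map of $D_0$ which agrees with $f^p$ on $\partial D_0$. The Thurston map
\[
F=\begin{cases} f&\text{on }\cbar\sm D_0,\\ (f^{p-1}|_{D_1})^{-1}\circ g&\text{on }D_0\end{cases}
\]
is a {\bf tuning} of $(f,a)$ by $g$. The only choice involved is that of one of the $\de-1$ B\"ottcher coordinates.

The {\bf Hubbard tree} $T$ of $g$ is the regulated hull of its finite post-critical points. It satisfies $g(T)\subset T$, and the {\bf core entropy} $h(g)$ is the topological entropy of $g$ on $T$. We can now state the main result.

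\begin{theorem}[Tuning into \Sie\ maps]\label{thm:main}
Let $g$ be a monic PCF polynomial of degree $\de\ge2$. The following are equivalent:
\begin{enumerate}
\item $h(g)=0$;
\item every tuning by $g$ of every host of degree $\de$ is realizable.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm (1) Core entropy vanishes exactly when $T\cap J_g$ is countable, so that the post-critical points are joined by chains of bounded Fatou domains. For $g(z)=z^2+c$, this means that $c$ lies in the main molecule. Thus no other PCF parameter of the Mandelbrot set is common to the tuning families of all hosts.

(2) The obstructions which occur are never Levy cycles; this follows from Lemma \ref{lem:long}.

(3) We treat only PCF polynomials $g$. See Question \ref{q:1} for the general case.}
\end{remark}

Our setting is related to the cluster-\Sie\ decomposition of Cui, Gao and Zeng \cite{CGZ}. They present a PCF rational map as a collection of \Sie\ maps whose holes are filled by smaller systems built from Fatou chains, and they control each smaller system by an invariant graph. Tuning runs this procedure backwards. Theorem \ref{thm:main} says that the polynomial pieces which fit into every hole are exactly those built from chains of bounded Fatou domains. The proof has two ingredients.

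The first uses the invariant graph in the hole to count the lifts of a curve, and the \Sie\ map to bound their degrees. Collapsing the closure of each Fatou domain of $f$ to a point gives an expanding Thurston map $\bar f$ \cite[Section 5]{GHMZ}. Let $\Lambda(f)>1$ be its combinatorial expansion factor \cite[Chapter 16]{BM}.

\begin{theorem}[Entropy versus expansion]\label{thm:positive}
Let $(f,a)$ be a host of degree $\de$ and period $p$, and let $g$ be a monic PCF polynomial of degree $\de$. If $h(g)<p\log\Lambda(f)$, then every tuning of $(f,a)$ by $g$ is realizable.
\end{theorem}

Theorem \ref{thm:positive} is proved in Section \ref{sec:2}. Since $h(g)\le\log\de$, a host with $\Lambda(f)^p>\de$ accepts all PCF polynomials of degree $\de$.

The second ingredient is a construction of hosts which expand very slowly along a prescribed horseshoe in the Hubbard tree.

\begin{theorem}[Obstructed tunings]\label{thm:negative}
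Let $g$ be a monic PCF polynomial of degree $\de$ with $h(g)>0$. Then there exists a host of degree $\de$ and period one with a tuning by $g$ that is not realizable.
\end{theorem}

The horseshoe is prepared in Section \ref{sec:3}, and the host is built in Section \ref{sec:4}. The mechanism is already visible for
\[
f(z)=\frac12\Big(z^2-1+\frac1{z^2-1}\Big),\qquad P_f=\{\infty,1,-1\}.
\]
The imaginary axis is the only essential loop at $\infty$. Its preimage is the hyperbola $\operatorname{Re}z^2=1$, whose two branches pass through the poles $\pm1$. Hence $f$ is a \Sie\ map by Lemma \ref{lem:carpet}. Tune $f$ at $\infty$ by $z^2-2$, placing the fixed point $2$ at the center of the disk. The imaginary axis closes up along the rays of angles $1/4$ and $3/4$. The resulting curve has two lifts, both of degree two and both isotopic to it, so it is an obstruction. This example is only an illustration: it is not a host, because $\pm1$ are attracted to $\infty$.

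\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Lambda(f)>1$, Theorem \ref{thm:positive} shows that (1) implies (2). Theorem \ref{thm:negative} gives the converse.
\end{proof}

Appendix \ref{app:1} states the two realization criteria that we use. Appendices \ref{app:2} and \ref{app:3} contain a criterion for carpets and a remark on topological models.

\subsection{Related work}
The relations among carpets, cylinders and obstructed tunings were first studied in Pilgrim's thesis \cite{Pil}. Cui, Yang and Yang \cite{CYY} tune polynomials into Jordan Fatou domains of a special kind. Dudko, Hlushchanka and Schleicher \cite{DHS} obtained a decomposition parallel to that of \cite{CGZ}, and characterized its cluster pieces by invariant graphs of zero entropy.

The idea of controlling an obstruction by its intersections with an invariant graph is due to Pilgrim and Tan \cite{PT}. Park \cite{Pa} showed that an irreducible obstruction crossing a graph of zero entropy is a Levy cycle. The implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main} is in substance a consequence of his result. The new results here are the converse implication and the quantitative Theorem \ref{thm:positive}.

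The first obstructed mating without a Levy cycle was found by Shishikura and Tan \cite{ST}. Our insertions in Section \ref{sec:4} are the arc blow-ups of \cite{PT}, described on the dual graph. We prove that our hosts are rational by D.~Thurston's positive criterion \cite{Th}.

\subsection{Future directions}
Theorem A allows polynomials which are not PCF. In view of Theorem \ref{thm:positive}, we ask the following.

\begin{question}\label{q:1}
Suppose that $\Lambda(f)^p>\de$. Can every polynomial of degree $\de$ with a connected Julia set be tuned into the host $(f,a)$?
\end{question}

For the hosts of Theorem \ref{thm:negative}, the family of realizable tunings has to stop somewhere.

\begin{question}
For such a host, is the set of realizable tunings unbounded in moduli space?
\end{question}

\section{Tunings of small entropy}\label{sec:2}

In this section we prove Theorem \ref{thm:positive}. Let $F$ be a tuning of $(f,a)$ by $g$, let $P$ be its post-critical set, and put $\mathcal D=D_0\cup\dots\cup D_{p-1}$.

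Regard $T$ as a subset of $D_0$, and transport it to $D_i$ by the homeomorphism $f^{p-i}:D_i\to D_0$ for $0<i<p$. Let $\mathcal T$ be the union of these $p$ trees. Then $F(\mathcal T)\subset\mathcal T$ and $P\cap\mathcal D\subset\mathcal T$.

Choose $1<\Lambda<\Lambda(f)$ and $h'>h(g)$ with $e^{h'/p}<\Lambda$.

\subsection{Degrees of lifts}

\begin{lemma}\label{lem:long}
For every Jordan curve $\g\subset\cbar\sm P$ there exists $c>0$ with the following property. If a component $\g'$ of $F^{-N}(\g)$ meets $\mathcal D$ and is not isotopic rel $P$ to a curve in $\mathcal D$, then $\deg(F^N:\g'\to\g)\ge c\Lambda^N$.
\end{lemma}

\begin{proof}
Let $q:\cbar\to S^2$ be the monotone map which collapses the closures of the Fatou domains of $f$. Then $q\circ F=\bar f\circ q$. By \cite[Theorem 16.3]{BM}, $\bar f$ has a visual metric with expansion factor $\Lambda$. Hence there exist $r,M>0$ such that, for any set $B$ of diameter at most $r$, every connected subset of $\bar f^{-N}(B)$ has diameter at most $M\Lambda^{-N}$.

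Cut $\g$ into $m$ arcs whose $q$-images have diameter at most $r$. A lift $\g'$ of degree $k$ consists of $km$ lifts of these arcs. Therefore
\[
\diam q(\g')\le kmM\Lambda^{-N}.
\]

Choose a Jordan domain $B_i$ containing the point $q(D_i)$ and no other point of $q(P)$. The open set $q^{-1}(B_i)$ is connected and has connected complement, so it is an open disk. It contains $D_i$ and meets $P$ only in $D_i$. Thus every curve in $q^{-1}(B_i)$ is isotopic to a curve in $D_i$.

Now $\g'$ meets some $D_i$ and is not contained in $q^{-1}(B_i)$. So $\diam q(\g')$ is bounded below by a positive constant, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}}

\begin{proof}
The map $f$ has a critical point other than $a$, and it is attracted to another cycle. Hence $F$ has a periodic critical point. By Theorem \ref{thm:thurston}, it suffices to prove that $\lambda(\Sigma)<1$ for every irreducible multicurve $\Sigma$ of $F$. Recall that each curve of $\Sigma$ is isotopic to an iterated lift of any given one.

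\smallskip
Case 1. Some curve of $\Sigma$ is isotopic to a curve in $\mathcal D$.

The set $F^{-1}(\mathcal D)\sm\mathcal D$ consists of closed disks disjoint from $P$. Hence all curves of $\Sigma$ can be taken in $\mathcal D$. If one of them is parallel to some $\partial D_i$, then all of them are parallel to boundary curves, and $\lambda(\Sigma)^p=1/\de$. Otherwise, the curves in each $D_i$ form a multicurve of $g$. The $p$-th power of the transition matrix of $\Sigma$ is block diagonal, and its blocks are dominated by transition matrices of $g$. Since $g$ is a polynomial, $\lambda(\Sigma)<1$.

\smallskip
Case 2. Case 1 does not hold, and some curve of $\Sigma$ is isotopic to a curve disjoint from $\mathcal T$.

This curve can be pushed off $\mathcal D$, and so can all its lifts. Then $\Sigma$ is a multicurve of $f$ with the same transition matrix. Since $f$ is rational, $\lambda(\Sigma)<1$.

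\smallskip
Case 3. Neither of the previous cases holds.

Choose a representative $\g$ of each curve of $\Sigma$ which meets $\mathcal T$ in finitely many points. Any component of $F^{-N}(\g)$ isotopic to a curve of $\Sigma$ contains a point of $\mathcal T$, and $F^N$ sends this point into $\g\cap\mathcal T$.

The map $g^m$ has $O(e^{h'm})$ monotone pieces on $T$. So there are $O(e^{h'N/p})$ such components. By Lemma \ref{lem:long}, each has degree at least $c\Lambda^N$. Hence the entries of the $N$-th power of the transition matrix are $O\big((e^{h'/p}/\Lambda)^N\big)$. This gives $\lambda(\Sigma)<1$.
\end{proof}

\section{Returning ray pairs}\label{sec:3}

In this section we extract from a polynomial of positive core entropy the finite data needed to build the host.

Let $g$ be as in Theorem \ref{thm:negative}, regarded as a self-map of the closed unit disk $D$. We identify $C=\partial D$ with $\mathbb R/\mathbb Z$, so that $C$ has length one and $g(t)=\de t$ on $C$. Let $V$ consist of the post-critical points and the branch points of $T$. Then $g(V)\subset V$. An {\bf edge} of $T$ is a component of $T\sm V$.

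We use two standard facts from \cite{DH1}. The external rays landing at $x\in J_g$ separate the components of the filled Julia set minus $x$, and are equal to them in number. A point at which three or more rays land is preperiodic.

Call $x\in J_g$ {\bf simple} if it is not preperiodic and exactly two rays land at it. Every point of $T\cap J_g$ which is not preperiodic is simple. Preimages of simple points are simple and non-critical. For a simple point $x$, let $\theta(x)\subset C$ be the pair of its angles, and let $\ell_x\subset D$ be the arc formed by $x$ and its two rays. These arcs are pairwise disjoint.

\begin{lemma}\label{lem:data}
There exist simple points $x_0,x_1,x_2\in T$ and integers $m_1,m_2\ge1$ with $g^{m_i}(x_i)=x_0$ for $i=1,2$, such that the set
\[
X=\{g^j(x_i):\ i=1,2,\ 1\le j\le m_i\}
\]
has the following properties.
\begin{enumerate}
\item The arc $[x_1,x_2]\subset T$ contains $x_0$ in its interior. It contains no point of $V$ and no other point of $X$.
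\item The set $X$ meets both components of $T\sm[x_1,x_2]$.
\item Let $w$ be the largest length of the four arcs of $C$ lying between $\ell_{x_0}$ and $\ell_{x_i}$, $i=1,2$. Let $\kappa$ be the smallest length of the four arcs of $C\sm\theta(g(x_i))$, $i=1,2$. Then $w\le\kappa/64$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h(g)>0$, there exist an edge $E$ and an integer $N$ such that $E$ contains five components of $g^{-N}(E)$. Let $E_1,E_2$ be the second and the fourth of them along $E$. Their closures are disjoint and lie in $E$. The set
\[
Z=\{x:\ g^{jN}(x)\in E_1\cup E_2\text{ for all }j\ge0\}
\]
lies in $J_g$, because these orbits do not converge to $V$. Univalent pullbacks of a neighborhood of the arc spanned by $E_1\cup E_2$ shrink. So $Z$ is a Cantor set on which $g^N$ is conjugate to the full shift on two symbols.

Choose $x_*\in Z$ which is not preperiodic. It is then not an extreme point of $Z$ in $E$. Choose also a cycle $O$ of $g$ which contains points of $Z$ on both sides of $x_*$. For a large integer $k$, let $I$ be the component of $g^{-kN}(E)$ containing $x_*$. It is a small open subarc of $E$, and its closure avoids $O$.

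\smallskip
We first arrange the angles. If simple points $x\in E$ tend to $x_*$, then the limits of their angles belong to $\theta(x_*)$, because the landing map is continuous. Moreover, $\theta(x)$ separates two fixed angles landing on $O$. Hence $\theta(x)\to\theta(x_*)$. The pair $\theta(g(x_*))$ consists of two distinct angles. Therefore, if $k$ is large, property (3) holds for any three simple points $x_1,x_0,x_2$ lying in this order in $I$.

\smallskip
Next we consider returns to $I$. A component of $g^{-m}(I)$ is an edge of the tree $g^{-m-kN}(T)$ with vertex set $g^{-m-kN}(V)$, and the endpoints of $I$ are vertices of this tree. So the component is either contained in $I$ or disjoint from $I$.

Call a component $J\subset I$ of $g^{-m}(I)$, $m\ge1$, a {\bf return arc} if $g^j(J)\cap I=\emptyset$ for $0<j<m$. Distinct return arcs are disjoint. Each such $g^j(J)$ lies in one of the two components of $T\sm I$.

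There are points of $Z\cap I$ whose orbits shadow $O$ for an arbitrarily long time and later come back to $I$. Consider the last visit to $I$ before this stretch and the first visit after it. They determine a return arc whose iterates meet both components of $T\sm I$, and whose return time is arbitrarily large. Thus there are infinitely many return arcs of this kind.

Choose three of them, $J_1,J_0,J_2$, lying in this order in $I$. Let $x_0$ be the point of $J_0$ which returns to $x_*$. For $i=1,2$, let $x_i$ be the point of $J_i$ which returns to $x_0$, and let $m_i$ be its return time. Then $X\cap I=\{x_0\}$, and all three properties hold.
\end{proof}

For $x\in X$, the {\bf depth} $d(x)$ is the integer $j\ge0$ with $g^j(x)=x_0$. It is unique because $x_0$ is not periodic. Thus $d(g(x))=d(x)-1$ for $x\ne x_0$. Note that $g^{-1}(X)$ contains $x_1$, $x_2$ and $X\sm\{x_0\}$, but not $x_0$.

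\section{Construction of the host}\label{sec:4}

In this section we prove Theorem \ref{thm:negative}. We construct a branched covering in Sections \ref{sec:41} and \ref{sec:42}. We show that it is a host in Sections \ref{sec:43} and \ref{sec:44}, and we find the obstruction in Section \ref{sec:45}.

\subsection{Covers and insertions}\label{sec:41}
Regard $D$ as a hemisphere of $S^2$, with center $a$. For each simple point $x$, let $\alpha_x$ be the hyperbolic geodesic in the opposite hemisphere with endpoints $\theta(x)$. These arcs are pairwise disjoint. Set
\[
\G_0=C\cup\bigcup_{x\in X}\alpha_x .
\]
The faces of $\G_0$ other than $D$ are called {\bf regions}. The arcs $\alpha_x$ on the boundary of a region are its {\bf sides}. Each $\alpha_x$ is a side of two different regions, and there are at least four regions. By Lemma \ref{lem:data}\,(2), both regions adjacent to $\alpha_{x_0}$ have another side.

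A {\bf cover} is a finite connected graph in $S^2$, together with a covering map onto $\G_0$ which preserves the cyclic order of the edges at each vertex. The boundary of each of its faces covers the boundary of a face of $\G_0$. So the covering map extends to a branched covering of $S^2$, with at most one critical point in each face. Edges lying over the arcs $\alpha_x$ are {\bf bridges}, and components of the preimage of $C$ are {\bf circles}.

Let $e$ be a bridge over $\alpha_x$. An {\bf insertion} in $e$ is the following operation. Remove a small disk around an interior point of $e$. Glue in a copy of the sphere $(S^2,\G_0)$ with a small disk around an interior point of $\alpha_x$ removed. Do this so that the half-edges match up to form two bridges over $\alpha_x$.

The result is again a cover. The bridge $e$ is replaced by two {\bf links} over $\alpha_x$, joined through a {\bf block}, which is a copy of $\G_0$ without the edge $\alpha_x$. The circle of the block has degree one over $C$. The degrees of the two faces adjacent to $e$ increase by one. After $n$ insertions in series, $e$ becomes a chain of $n+1$ links and $n$ blocks.

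\subsection{The branched covering}\label{sec:42}
We start from the cover
\[
C\cup\bigcup_{z\in g^{-1}(X)}\alpha_z ,
\]
in which $C$ is mapped by $t\mapsto\de t$ and $\alpha_z$ is mapped onto $\alpha_{g(z)}$. The bridges $\alpha_x$ with $x\in X\sm\{x_0\}$ are called {\bf kept}, and will never be modified.

\smallskip
\emph{Step 1.} Make one insertion in each of $\alpha_{x_1}$ and $\alpha_{x_2}$. In each case, the two links and the circle of the block form a {\bf row}. Let $H$ be the union of $C$, the kept bridges and the two rows. All bridges outside $H$, including those of the two new blocks, are called {\bf free}.

The components of $S^2\sm H$ are the following:
\begin{itemize}
\item the interior of $D$ and the two disks bounded by the circles of the rows;
\item the strip between the two rows, which contains $\alpha_{x_0}$;
\item one component $R^\flat\subset R$ for each region $R$.
\end{itemize}
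We have $R^\flat=R$ unless $\alpha_{x_0}$ is a side of $R$.

\smallskip
\emph{Step 2.} Call a region $R$ {\bf deep} if $R^\flat$ contains a free bridge. In that case, make an insertion in one such bridge, and declare all the new bridges free. Let $Z_R$ be a face of the new block which lies over a region and is not adjacent to the two links. If $R$ is not deep, then $R^\flat$ is already a face, and we set $Z_R=R^\flat$.

Denote the resulting cover by $\G'$. Choose a point $y_R\in Z_R$ for each region $R$, and put
\[
Y=\{y_R\},\qquad P=Y\cup\{a\}.
\]

\emph{Step 3.} Fix an integer $n\ge\#X$. Make $n$ insertions in series in every free bridge of $\G'$, inside small disks which avoid $P$. Denote the resulting cover by $\G_1$.

\smallskip
Extend the covering $\G_1\to\G_0$ to a branched covering $f$ of $S^2$ as follows. On $D$ we set $f(z)=z^\de$. Every other face is mapped by coning from a center, which is sent to the point of $P$ in the image face. We take $y_R$ as the center of the face containing it.

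Then $f(Y)\subset Y$, and all critical values lie in $P$. Every circle other than $C$ has degree one, so $a$ is the only critical point that is iterated to $a$. An insertion has been made over every $\alpha_x$: over $\alpha_{g(x_1)}$ in Step 1, and over the others inside the block of the first row. So every point of $Y$ is a critical value, and $P$ is the post-critical set of $f$.

If $R$ is deep, then $y_R$ is critical, and the boundary of the face of $\G_1$ containing $y_R$ is disjoint from $C$.

\begin{lemma}\label{lem:deep}
Every cycle of $f$ in $Y$ contains a point $y_R$ for which $R$ is deep.
\end{lemma}

\begin{proof}
Define $R^+$ by $f(y_R)=y_{R^+}$. Suppose that there is a cycle of regions none of which is deep. For $R$ in this cycle, $R^\flat$ is a face of $\G_1$ which is mapped onto $R^+$.

If $\alpha_x$ is a side of $R$ and $x\ne x_0$, then $\alpha_{g(x)}$ is a side of $R^+$. Hence some region $R$ of the cycle has $\alpha_{x_0}$ as a side. The boundary of $R^\flat$ then runs along a row, say the one replacing $\alpha_{x_i}$. Between the two links it follows a copy of $\partial R^+\sm\alpha_{g(x_i)}$. This copy contains no bridge, since $R$ is not deep. So $\alpha_{g(x_i)}$ is the only side of $R^+$.

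If a region of the cycle has a single side $\alpha_x$ with $x\neq x_0$, then the next region has the single side $\alpha_{g(x)}$. We finally reach a region whose only side is $\alpha_{x_0}$. No such region exists.
\end{proof}

\subsection{Rationality}\label{sec:43}

\begin{proposition}\label{prop:rational}
If $n$ is sufficiently large, then $f$ is equivalent to a hyperbolic PCF rational map.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:deep}, every cycle in $P$ contains a critical point. The graph $\G_0$ is a spine of $S^2\sm P$, and $\G_1=f^{-1}(\G_0)$. We apply Theorem \ref{thm:elastic}.

Give $C$ its length one. Give $\alpha_x$ the length $2^{-d(x)}\epsilon$, where $\epsilon=\kappa/32$. The lengths on $\G_1$ are obtained by pulling back. We define $\phi:\G_1\to\G_0$ piece by piece.

On $C$, let $\phi$ be the identity. Since $C$ has length $\de$ in $\G_1$, the slope is $1/\de\le1/2$.

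Map each kept bridge $\alpha_x$ onto itself at constant speed. Its length in $\G_1$ is the length of $\alpha_{g(x)}$ in $\G_0$, so the slope is $1/2$.

For $i=1,2$, let $\omega_i\subset\G_0$ be the arc which joins the two points of $\theta(x_i)$ by running along $C$ to $\alpha_{x_0}$, along $\alpha_{x_0}$, and back along $C$. Its length is at most $2w+\epsilon\le\kappa/16$. Collapse each link of the $i$-th row to its endpoint on $C$. The links cut the circle of the row into two arcs, each of length at least $\kappa$. Map both arcs onto $\omega_i$ at constant speed. These four arcs together contribute at most $1/4$ to the sum of slopes over any point, and they contribute nothing over a kept bridge.

We have defined $\phi$ on $H$, with $\Emb(\phi|_H)\le3/4$. The strip between the rows and the disks bounded by their circles contain no point of $P$. So $\phi|_H$ is homotopic in $S^2\sm P$ to the inclusion.

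Each circle added in Step 2 bounds a disk without points of $P$, and we send it to a point. By homotopy extension, we can now map the free bridges of $\G'$ to piecewise linear paths in $\G_0$, so that the map on $\G'$ is homotopic to the inclusion. These paths do not depend on $n$.

In $\G_1$, each free bridge of $\G'$ is replaced by a chain of $n+1$ links and $n$ blocks. Collapse the blocks to points, and spread the chosen path evenly over the links. The blocks lie in disks without points of $P$, so $\phi$ is homotopic to the inclusion $\G_1\subset S^2\sm P$. The slopes on these links are $O(1/n)$. The number of free bridges of $\G'$ and the multiplicities of the chosen paths are independent of $n$. Therefore
\[
\Emb(\phi)\le\tfrac34+O(1/n)<1
\]
for large $n$.
\end{proof}

\subsection{Absence of periodic arcs}\label{sec:44}
Essential and periodic arcs are defined in Appendix \ref{app:2}.

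\begin{proposition}\label{prop:carpet}
The map $f$ has no periodic essential arc.
\end{proposition}

\begin{proof}
Extend each $\alpha_x$, $x\in X$, by two radii of $D$ to a loop $A_x$ based at $a$, and let $A$ be the union of these loops. Each face of $A$ is a disk containing one point of $Y$. The graph $f^{-1}(A)$ is obtained from $\G_1$ by collapsing each circle, with the disk it bounds, to a vertex. Its edges correspond to the bridges of $\G_1$, and $a$ is its only vertex in $P$.

Suppose that there is a periodic essential arc. Then there are essential arcs $\beta_j$, $j\ge0$, such that $\beta_{j+1}$ is a lift of $\beta_j$ by $f$ and the sequence of their isotopy classes is periodic.

\smallskip
\emph{Claim.} Each $\beta_j$ is isotopic to an arc in a face of $A$.

\smallskip
Homotopies of paths are taken with fixed endpoints and with interiors avoiding $P$. We show by induction on $m$ that $f^{-m}(A)$ contains a family of paths, using no edge twice, of which $k_m(x)$ are homotopic to $A_x$. Here $k_0\equiv1$ and
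\[
k_{m+1}(x)=k_m(g(x))\quad(x\ne x_0),\qquad k_{m+1}(x_0)=k_m(g(x_1))+k_m(g(x_2)).
\]
Indeed, for $x\neq x_0$ the loop $A_x$ is a lift of $A_{g(x)}$, so every path homotopic to $A_{g(x)}$ has a lift homotopic to $A_x$. Similarly, every path homotopic to $A_{g(x_i)}$ has two lifts homotopic to the links of the $i$-th row. They meet at a vertex outside $P$, and their concatenation is homotopic to $A_{x_0}$. Distinct lifts share no edge, which completes the induction. It follows that $k_m\ge2$ on $X$ for all large $m$.

Put $\beta_j$ in minimal position with respect to $A$, and let $\iota$ be the number of interior intersection points. Take a large multiple $m$ of the period. The lift of $\beta_j$ by $f^m$ which is isotopic to $\beta_j$ meets $f^{-m}(A)$ in exactly $\iota$ interior points, and none of them is a vertex. On the other hand, it meets the above family at least $2\iota$ times. Hence $\iota=0$, and the claim is proved.

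\smallskip
An arc in a face of $A$ from a point of $Y$ to itself is not essential. Two cases remain.

\smallskip
Case 1. The arcs $\beta_j$ join $a$ to points of $Y$.

By the claim, each $\beta_{j+1}$ is isotopic to an arc in a face of $f^{-1}(A)$. This face is incident to $a$ and contains the other endpoint $y_R$, so $R$ is not deep. These endpoints run through a cycle in $Y$, which contradicts Lemma \ref{lem:deep}.

\smallskip
Case 2. The arcs $\beta_j$ are loops at $a$.

The group $\pi_1(S^2\sm Y,a)$ is free on the loops $A_x$. By the claim, $\beta_j$ is homotopic to a non-trivial path along the boundary of a face of $A$ which uses each side at most once. So the reduced word $W_j$ of $\beta_j$ is non-empty, and no generator occurs in it twice.

Lifting, we find that $\beta_{j+1}$ is homotopic in $S^2\sm Y$ to a path $W'$ lying over $W_j$. This path runs from $a$ to $a$ along the boundary of a face of $f^{-1}(A)$, and has at most $\#X$ edges.

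If $W'$ entered one of the chains of Step 3, it would pass through all its $n+1>\#X$ links. So it does not. If $W'$ contained one link of a row, it would therefore contain both. This is impossible, since the two links lie over the same generator. Hence $W'$ consists of kept bridges.

Thus $W_{j+1}$ is obtained from $W_j$ by replacing each letter $A_y^{\pm1}$ with a letter $A_x^{\pm1}$, where $x\in X\sm\{x_0\}$ and $g(x)=y$. No cancellation occurs, because the letters remain distinct. The smallest depth of a letter therefore increases by one at each step. This contradicts periodicity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:negative}}\label{sec:45}

\begin{proof}
By Propositions \ref{prop:rational} and \ref{prop:carpet} and Lemma \ref{lem:carpet}, the pair $(f,a)$ is equivalent to a host of degree $\de$ and period one. Let $F$ equal $g$ on $D$ and $f$ outside $D$. By Lemma \ref{lem:model}, $F$ is equivalent to a tuning of this host by $g$. Its post-critical set $P_F$ consists of $Y$ and the post-critical points of $g$ inside $D$.

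For $x\in X$, consider the Jordan curve $\g_x=\ell_x\cup\alpha_x$. Each side of $\g_x$ contains a point of $Y$ and an endpoint of $T$, so $\g_x$ is non-peripheral. Any two of these curves are disjoint, and there is a point of $Y$ between them. Hence $\Sigma=\{\g_x\}_{x\in X}$ is a multicurve.

If $x\ne x_0$, then $\alpha_x$ is kept, so $\g_x$ is a lift of $\g_{g(x)}$ of degree one.

For $i=1,2$, let $\g_i'$ be the union of $\ell_{x_i}$, the two links of the $i$-th row, and the lift of $\ell_{g(x_i)}$ in the disk bounded by the circle of that row. This is a lift of $\g_{g(x_i)}$ of degree two. The annulus between $\g_i'$ and $\g_{x_0}$ contains no point of $Y$ by construction. It meets $T$ only between $x_i$ and $x_0$, so it avoids $P_F$ by Lemma \ref{lem:data}\,(1). Thus $\g_1'$ and $\g_2'$ are distinct lifts, both isotopic to $\g_{x_0}$.

Consequently, in the transition matrix of $\Sigma$, the row of $\g_x$ has sum at least $1$ for $x\neq x_0$, and the row of $\g_{x_0}$ has sum at least $\frac12+\frac12$. Hence $\lambda(\Sigma)\ge1$. Since $F$ has a periodic critical point in $Y$, Theorem \ref{thm:thurston} shows that $F$ is not realizable.
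\end{proof}

\appendix
\section{}

\subsection{Two realization criteria}\label{app:1}
Let $F$ be a Thurston map with post-critical set $P$. A {\bf multicurve} $\Sigma$ is a finite set of disjoint, pairwise non-isotopic Jordan curves in $S^2\sm P$, each having at least two points of $P$ on both sides. Its {\bf transition matrix} has as $(\g,\g_1)$-entry the sum of $1/\deg(F:\g'\to\g_1)$ over all lifts $\g'$ of $\g_1$ isotopic to $\g$.

Let $\lambda(\Sigma)$ be the spectral radius of this matrix. We call $\Sigma$ {\bf irreducible} if the matrix is irreducible. A multicurve with $\lambda\ge1$ contains an irreducible one with $\lambda\ge1$.

\begin{theorem}[W.~Thurston; see \cite{DH3,BCT}]\label{thm:thurston}
A Thurston map with a periodic critical point is realizable if and only if $\lambda(\Sigma)<1$ for every multicurve $\Sigma$.
\end{theorem}

A {\bf spine} of $S^2\sm P$ is a graph which is a deformation retract of it. For a piecewise linear map $\phi$ between graphs whose edges have positive lengths, set
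\[
\Emb(\phi)=\operatorname*{ess\,sup}_{y}\sum_{x\in\phi^{-1}(y)}|\phi'(x)| .
\]

\begin{theorem}[D.~Thurston {\cite[Theorem 1]{Th}}]\label{thm:elastic}
Let $f$ be a Thurston map such that every cycle in its post-critical set $P$ contains a critical point. Let $\G_0$ be a spine of $S^2\sm P$ with positive edge lengths, and give $\G_1=f^{-1}(\G_0)$ the lengths obtained by pulling back. Suppose that some map $\phi:\G_1\to\G_0$, homotopic in $S^2\sm P$ to the inclusion, satisfies $\Emb(\phi)<1$. Then $f$ is realizable.
\end{theorem}

\subsection{A criterion for carpets}\label{app:2}
Consider an arc with endpoints in $P_f$ and interior disjoint from $P_f$. It is {\bf essential} if its endpoints are distinct, or if it is a loop with points of $P_f$ on both sides. It is {\bf periodic} if one of its lifts by some iterate $f^N$, $N\geq1$, is isotopic to it rel $P_f$. The following criterion goes back to \cite{Pil}.

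\begin{lemma}\label{lem:carpet}
A hyperbolic PCF rational map without periodic essential arcs is a \Sie\ map.
\end{lemma}

\begin{proof}
By \cite[Lemma 5.1]{CGZ}, the periodic Fatou domains are Jordan domains with pairwise disjoint closures. Since $J_f$ contains no critical point, every Fatou domain is a Jordan domain.

Two distinct Fatou domains with a common boundary point have distinct images, because $f$ is injective near that point. Iterating, we would obtain two periodic domains which touch. So all closures are pairwise disjoint.

The Julia set is connected, locally connected and nowhere dense. Whyburn's characterization \cite{Wh} shows that it is a carpet.
\end{proof}

\subsection{Topological models}\label{app:3}

\begin{lemma}\label{lem:model}
Let $f'$ be a Thurston map which equals $z^\de$ on the closed unit disk $D$, where $D\cap P_{f'}=\{0\}$. Suppose that $(f',0)$ is equivalent to a host $(f,a)$. Then the map obtained from $f'$ by replacing $z^\de$ with $g$ on $D$ is equivalent to a tuning of $(f,a)$ by $g$.
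\end{lemma}

\begin{proof}
Let $h_0\circ f'=f\circ h_1$, where $h_0$ and $h_1$ are isotopic rel $P_{f'}$. After an isotopy and its lift, we may assume that $h_0:D\to D_0$ is a rotation in the B\"ottcher coordinate. Then so is $h_1$. The two maps are joined by an isotopy rel $P_{f'}$ through maps which are rotations on $D$. Let $s\in\mathbb R$ be the total angle of this isotopy.

Rotating $h_0$ on $D$ through an angle $t$ rotates $h_1$ through $t/\de$, and so changes $s$ by $t/\de-t$. Hence we can arrange that $s=0$. Then $h_0$ and $h_1$ are isotopic rel $D\cup P_{f'}$, and they restrict to the same rotation of $D$, which commutes with $z^\de$. Absorb this rotation into the choice of B\"ottcher coordinate. The pair $(h_0,h_1)$ is then the required equivalence.
\end{proof}

\end{document}
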